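\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\md}[1]{\ (\mathrm{modulo}\ #1)}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Eisenstein series with character and the rank criteria of Merel and Lecouturier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a prime and $p\geq 5$ a prime factor of $N-1$. Merel and Lecouturier
decided, in terms of sums of discrete logarithms, when Mazur's $p$-Eisenstein Hecke
algebra of level $N$ has rank at least $2$ and at least $3$. We give a short proof of
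both criteria, by factoring the characteristic polynomial of one Hecke operator acting on
modular forms with a character of $p$-power order.

The proof works modulo powers of $p$, gives the constant coefficients of the first two
higher Eisenstein series, and extends to $p=3$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $N$ be a prime, and let $p$ be an odd prime occurring with exponent $t\geq 1$ in
$\frac{N-1}{12}$. Choose a discrete logarithm, that is, a homomorphism $\log$ from
$(\Z/N\Z)^{\times}$ onto $\Z/p^t\Z$. Write $\mathbb{T}$ for the $\Z_p$-algebra of Hecke
operators on weight $2$ cusp forms for $\Gamma_0(N)$, and $I\subset\mathbb{T}$ for the
Eisenstein ideal. It is generated by the $T_n-a_n(f_0)$ for $n\geq 1$, where
$$f_0=\frac{N-1}{24}+\sum_{n\geq 1}\Big(\sum_{d\mid n,\ N\nmid d}d\Big)\cdot q^n .$$
Let $\mathbf{T}$ be the completion of $\mathbb{T}$ at $I+(p)$ and let $g_p$ be its rank
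over $\Z_p$. The problem of determining $g_p$ goes back to Barry Mazur
\cite[p.~140]{Mazur}. Put
$$S_i=\sum_{k=1}^{\frac{N-1}{2}}k\cdot\log(k)^i .$$
The first criterion is due to Lo\"ic Merel.

\begin{thm}[{\cite[Th\'eor\`eme 2]{Merel}}]\label{thm_Merel}
For $p\geq 5$, the inequality $g_p>1$ is equivalent to $S_1\equiv 0\md{p}$.
\end{thm}

The second is due to Emmanuel Lecouturier. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.2]{Lec}}]\label{thm_Lec}
For $p\geq 5$, the inequality $g_p>2$ is equivalent to $S_1\equiv S_2\equiv 0\md{p}$.
\end{thm}

Frank Calegari and Matthew Emerton \cite{CE}, and then Preston Wake and Carl
Wang-Erickson \cite{WWE}, studied $g_p$ by means of Galois deformations. The paper
\cite{WWE} reproves Theorem \ref{thm_Merel} and states Theorem \ref{thm_Lec} as a
conjecture. It also records the translation of these criteria in terms of the values
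$L(-1,\chi)$, which originates with Calegari and Venkatesh.

We know of two proofs of Theorem \ref{thm_Lec}. Lecouturier writes a higher Eisenstein
element in terms of Manin symbols, starting from the formulas of Banerjee and Merel in
level $\Gamma(N)$, and evaluates an intersection product. Jaclyn Lang, Katharina M\"uller
and Bharathwaj Palvannan \cite{LMP} found a shorter proof in level $\Gamma_0(N^2)$. They
use a freeness theorem coming from the modular representation theory of
$\mathrm{PGL}_2(\F_N)$ \cite{LPW}, the modularity theorem of \cite{WWE}, a computation of
the congruence ideal in level $N^2$, and an irreducibility argument which rules out one
unwanted coefficient. They ask whether one could work in level $\Gamma_1(N)$ instead.

We do so here, and none of the tools just listed is needed. Apart from textbook facts on
modular forms and curves, we use three results of \cite{Mazur}, stated in Theorem
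\ref{thm_Mazur}.

We obtain Lecouturier's theorem in its refined form. Fix an integer $r$ with
$1\leq r\leq t$. Let $n(r,p)$ be the largest $n$ for which $\mathbf{T}/(p^r,I^n)$ is free
of rank $n$ over $\Z/p^r\Z$; one has $n(1,p)=g_p$. Fix also a prime $\ell\nmid Np$ such
that
$$c=\frac{\ell-1}{2}\cdot\log(\ell)$$
is prime to $p$ (Dirichlet's theorem provides one), and put $\eta=T_\ell-\ell-1$. The
\emph{higher Eisenstein series} $f_1,\dots,f_{n(r,p)}$ of \cite{Lec} are modular forms
modulo $p^r$, of weight $2$ and level $\Gamma_0(N)$, which are killed by a power of each
$T_n-a_n(f_0)$ and satisfy
\begin{equation}\label{eq_fi}
\eta^i(f_i)=c^i\cdot f_0 .
\end{equation}
We need nothing else about them. Proposition \ref{prop_higher} shows that such forms
exist and that their constant coefficients $a_0(f_i)$ are well defined.

\begin{thm}[{cf.\ \cite[Theorem 1.4 and \S\S 6.1--6.3]{Lec}}]\label{thm_refined}
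Let $p\geq 5$. The following statements hold in $\Z/p^r\Z$.
\begin{enumerate}
\item One has $a_0(f_1)=\frac16\cdot S_1$, and $n(r,p)\geq 2$ exactly when $S_1=0$.
\item If $n(r,p)\geq 2$, then $a_0(f_2)=\frac1{12}\cdot S_2$, and $n(r,p)\geq 3$ exactly
when $S_2=0$.
\end{enumerate}
\end{thm}

Theorems \ref{thm_Merel} and \ref{thm_Lec} follow by taking $r=1$. Theorem \ref{thm_3} is
the analogue for $p=3$. It includes the case $r=t$, which is excluded from the
corresponding explicit criterion of \cite[\S 6.4]{Lec}. We do not consider $p=2$.

Here is the argument for $r=1$. Let $\chi$ be a character modulo $N$ of order $p$, and let
$\pi$ be a uniformizer of $\Z_p[\zeta_p]$. Consider the forms of character $\chi$,
localized at the Eisenstein maximal ideal. On them, the operator
$\chi(\ell)^{-1/2}\,T_\ell-\ell-1$ has characteristic polynomial
$(Y-y)(Y-\overline{y})\,G(Y)$, where $y$ and $\overline{y}$ come from the two Eisenstein
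series and $G\equiv Y^{g_p-1}$ modulo $\pi$. The module is cyclic under this operator,
which gives
$$L(-1,\chi)=(\text{unit})\cdot(y-\overline{y})\cdot G(y) .$$
By Atkin--Lehner symmetry, $G$ has coefficients in $\Z_p[\zeta_p+\zeta_p^{-1}]$. So the
congruence $G\equiv Y^{g_p-1}$ holds modulo $\pi^2$. As $y$ and $y-\overline{y}$ are
uniformizers, we get $\min(g_p,3)=\min(v_\pi(L(-1,\chi)),3)$.

Several ingredients come from earlier work. Eisenstein series with a character close to
$1$ are used for this problem in \cite[\S 5.2]{Lec}, and in higher weight in \cite{Wake}.
The closest argument to ours is that of \cite{LMP}. It also rests on the fact that the
Eisenstein eigenvalue has valuation $1$ while $\zeta_p+\zeta_p^{-1}-2$ has valuation $2$,
and the two settings differ by a twist \cite{LMP2}. Proposition \ref{prop_lift} is a
standard lifting statement, in the spirit of Carayol's lemma. The corresponding freeness
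of the Eisenstein Hecke algebra of level $\Gamma_1(N)$ is attributed in \cite{LMP2} to
unpublished work of Lecouturier, Wake and Wang-Erickson; see also \cite{HPW}. The formula
for $L(-1,\chi)$ above is a version of the familiar expression of the congruence number of
a monogenic algebra as a derivative. What shortens the proof is to fix one character and
divide out \emph{both} Eisenstein roots, after which no coefficient is left to rule out.

\section{Modular forms of level $\Gamma_0(N)$}\label{section_level0}

\subsection{Results of Mazur and notation}

\begin{thm}[Mazur]\label{thm_Mazur}\leavevmode
\begin{enumerate}
\item The ring $\mathbf{T}/I\mathbf{T}$ is $\Z/p^t\Z$ \cite[Proposition II.9.7]{Mazur}.
\item If $\ell\nmid Np$ is a prime which is neither $1$ modulo $p$ nor a $p$th power
modulo $N$, then $T_\ell-\ell-1$ generates $I\mathbf{T}$
\cite[Proposition II.16.1, Theorem II.18.10]{Mazur}.
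\item The cyclic subcovering of $X_1(N)\to X_0(N)$ whose degree is the numerator of
$\frac{N-1}{12}$ is \'etale over $\Z[\frac1N]$ \cite[Corollary II.2.3]{Mazur}.
\end{enumerate}
\end{thm}

By (i) and (ii), $\mathbf{T}=\Z_p[\eta]=\Z_p[Y]/(P)$, where
$$P=b_0+b_1Y+b_2Y^2+\cdots$$
is monic of degree $g_p$, congruent to $Y^{g_p}$ modulo $p$, and $v_p(b_0)=t$. Since
$\mathbf{T}/(p^r,I^n)=(\Z/p^r\Z)[Y]/(P,Y^n)$, we have
\begin{equation}\label{eq_n}
n(r,p)=\min\{i : b_i\not\equiv 0\md{p^r}\} .
\end{equation}
In particular $n(r,p)\geq 1$ and $n(1,p)=g_p$. We shall use the notation below.
\begin{itemize}
\item $X$ is the smooth proper curve $X_0(N)$ over $\Z_p$, and $C$ is the sum of its two
cusps.
\item $\mathcal{M}=H^0(X,\Omega^1(C))$. By the $q$-expansion principle
\cite[\S 12.3]{DI}, this is the module of forms of weight $2$ and level $\Gamma_0(N)$
whose expansion at $\infty$ lies in $\Z_p[[q]]$. The coefficient $a_0$ is the residue at
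$\infty$.
\item $\sigma(n)=\sum_{d\mid n}d$.
\item If commuting operators $T_n$, for $N\nmid n$, act on a finitely generated
$\Z_p$-module, the \emph{Eisenstein part} of the module is its localization at the ideal
generated by $p$ and the $T_n-\sigma(n)$. It is a direct summand, and taking it is an
exact functor.
\item $M$ is the Eisenstein part of $\mathcal{M}$, and $M^0\subset M$ consists of the cusp
forms.
\end{itemize}
It is harmless to omit the indices divisible by $N$, because the $T_n$ with
$n\leq\frac{N+1}{6}$ already span $\mathbb{T}$ (Sturm's bound; see \cite{AS}). The duality
between cusp forms and Hecke operators therefore gives $M^0=\Hom(\mathbf{T},\Z_p)$, and
the characteristic polynomial of $\eta$ on $M^0$ is $P$.

\subsection{The higher Eisenstein series}

\begin{lem}\label{lem_cyclic}
There is $v\in M$ with $a_0(v)=1$ such that $h\mapsto h(\eta)v$ is an isomorphism
$\Z_p[Y]/(YP)\xrightarrow{\sim}M$. Moreover $f_0=u_0\cdot P(\eta)v$ for some
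$u_0\in\Z_p^\times$.
\end{lem}

\begin{proof}
By Serre duality $H^1(X_{\F_p},\Omega^1(C))=0$, so
$\mathcal{M}/p\mathcal{M}=H^0(X_{\F_p},\Omega^1(C))$. By Riemann--Roch this space contains
a differential which is not holomorphic. The residues at the two cusps are always
opposite. Hence $a_0:\mathcal{M}\to\Z_p$ is onto, and its kernel consists of the cusp
forms. As $a_0\circ T_n=\sigma(n)\cdot a_0$, we get an exact sequence
$$0\to M^0\to M\xrightarrow{a_0}\Z_p\to 0 ,$$
and $\eta$ has characteristic polynomial $YP$ on $M$. Since $P(0)\neq 0$ and $a_1(f_0)=1$,
the kernel of $\eta$ on $M$ is $\Z_p\cdot f_0$.

Take any $v\in M$ with $a_0(v)=1$. The group $M^0/\eta M^0$ has order $p^{v_p(b_0)}=p^t$.
Suppose that $m\cdot\eta v=\eta v'$ with $m\in\Z$ and $v'\in M^0$. Then $mv-v'$ is a
multiple of $f_0$, so $m$ is a multiple of $a_0(f_0)=\frac{N-1}{24}$ in $\Z_p$, that is,
$p^t\mid m$. Thus $\eta v$ generates $M^0/\eta M^0$. It follows that $M^0\subset\eta M$
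and $M=\Z_p\cdot v+\eta M$. By Nakayama's lemma the map $\Z_p[Y]/(YP)\to M$ is onto, and
it is bijective because the ranks agree. Finally, $P(\eta)v$ and $f_0$ both generate the
kernel of $\eta$.
\end{proof}

We fix $v$ and $u_0$ from now on. Note that $a_0(h(\eta)v)=h(0)$.

\begin{prop}\label{prop_higher}
Let $1\leq i\leq n(r,p)$. Equation \eqref{eq_fi} has a solution $f_i\in M/p^rM$, and every
solution satisfies
$$a_0(f_i)=u_0\cdot c^i\cdot b_i\quad\text{in }\Z/p^r\Z .$$
In particular, $a_0(f_i)=0$ if and only if $n(r,p)>i$.
\end{prop}

\begin{proof}
Write $f_i=h(\eta)v$ with $h\in(\Z/p^r\Z)[Y]$. Equation \eqref{eq_fi} becomes
$Y^ih\equiv u_0c^iP\md{YP}$. By \eqref{eq_n}, $Y^i$ divides $P$ in $(\Z/p^r\Z)[Y]$. So a
solution exists, and comparing the coefficients of $Y^i$ gives $h(0)=u_0c^ib_i$. The last
assertion follows from \eqref{eq_n}.
\end{proof}

\section{Modular forms with a character of $p$-power order}\label{section_character}

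\subsection{The ring of coefficients}
Let
$$R=\Z_p[z]/(1+z+\cdots+z^{p^r-1}),\qquad \pi=\frac{z-z^{-1}}{2},\qquad
\chi(d)=z^{\log(d)} ,$$
with $\chi(d)=0$ if $N\mid d$. For $r=1$, which suffices for Theorem \ref{thm_Lec}, $R$ is
$\Z_p[\zeta_p]$ and $\pi$ is a uniformizer. In general $R$ is local and free over $\Z_p$,
and $R[\frac1p]=\prod_{j=1}^{r}\Q_p(\zeta_{p^j})$. The element $\pi$ is a unit times
$z-1$, so it is not a zero divisor and $R/\pi R=\Z/p^r\Z$. Let $x\mapsto\overline{x}$ be
the involution of $R$ sending $z$ to $z^{-1}$. It is trivial modulo $\pi$, and
$\overline{\pi}=-\pi$. It acts on polynomials through their coefficients.

\begin{lem}\label{lem_ring}\leavevmode
\begin{enumerate}
\item If $x\in\pi R$ and $\overline{x}=x$, then $x\in\pi^2R$. In particular
$p^r\in\pi^2R$.
\item For $a\in\Z$, we have $z^a\equiv 1+a\pi+\frac{a^2}{2}\pi^2\md{\pi^3}$.
\item For $m\in p^r\Z_p$, we have $m\equiv\frac{m}{24}\cdot\pi^2\md{\pi^3}$. In particular
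$p^r\in\pi^3R$ if $p\geq 5$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $x=\pi x'$. Then $-x'=\overline{x'}\equiv x'$ modulo $\pi$, so $\pi$ divides
$x'$.

(ii) The identity $z=1+\pi+\frac{(z-1)^2}{2z}$ shows first that $z-1\equiv\pi$ modulo
$\pi^2$, and then gives the case $a=1$. Both sides are homomorphisms
$\Z\to(R/\pi^3R)^\times$.

(iii) Sum (ii) over $|a|\leq\frac{p^r-1}{2}$. This gives
$0\equiv p^r+\frac{p^{3r}-p^r}{24}\pi^2$ modulo $\pi^3$, and
$\frac{p^{3r}}{24}\in p^r\Z_p\subset\pi R$.
\end{proof}

\subsection{Lifting to character $\chi$}
Let $\mathcal{M}_\chi$ be the $R$-module of forms in
$M_2(\Gamma_1(N),\Q)\otimes_{\Q} R[\frac1p]$ which have character $\chi$ and whose
expansion at $\infty$ lies in $R[[q]]$. The operators $T_n$ act on it by
\begin{equation}\label{eq_Hecke}
a_m(T_nf)=\sum_{d\mid\gcd(m,n)}\chi(d)\cdot d\cdot a_{mn/d^2}(f) .
\end{equation}

\begin{prop}\label{prop_lift}
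The $R$-module $\mathcal{M}_\chi$ is free of finite rank. Reduction of $q$-expansions
gives an isomorphism
$\mathcal{M}_\chi/\pi\mathcal{M}_\chi\simeq\mathcal{M}/p^r\mathcal{M}$, which commutes
with the $T_n$.
\end{prop}

\begin{proof}
Let $X'$ be the quotient of $X_1(N)$ by the kernel of $\chi$. We use the model over $\Z_p$
classifying embeddings of $\mu_N$, on which the cusp $\infty$ is rational. By Theorem
\ref{thm_Mazur} (iii), $\varphi:X'\to X$ is an \'etale Galois covering. Let $\mathcal{L}$
be the subsheaf of $\varphi_*\mathcal{O}_{X'}\otimes_{\Z_p}R$ on which the diamond
operators act through $\chi$. It is a line bundle on $X_R$, and its formation commutes
with base change: both facts can be checked \'etale locally, where the covering is trivial.
Since $\chi\equiv 1$ modulo $\pi$, the reduction of $\mathcal{L}$ modulo $\pi$ is the
structure sheaf.

As $\varphi$ is \'etale, $\varphi^*\Omega^1(C)$ is the sheaf of differentials on $X'$ with
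at most simple poles at the cusps. The $q$-expansion principle on $X'$ thus gives
$$\mathcal{M}_\chi=H^0(X_R,\Omega^1(C)\otimes\mathcal{L}) .$$
On the closed fibre this sheaf is $\Omega^1(C)$, whose $H^1$ vanishes. By cohomology and
base change, $\mathcal{M}_\chi$ is free and
$\mathcal{M}_\chi/\pi\mathcal{M}_\chi=H^0(X_{\Z/p^r\Z},\Omega^1(C))
=\mathcal{M}/p^r\mathcal{M}$. This identification preserves $q$-expansions, so it commutes
with the $T_n$ by \eqref{eq_Hecke}.
\end{proof}

Let $V$ be the Eisenstein part of $\mathcal{M}_\chi$. It is free over the local ring $R$,
and $V/\pi V=M/p^rM$. Put
\begin{equation}\label{eq_L}
L(-1,\chi)=-\frac{1}{2N}\sum_{k=1}^{N-1}k^2\chi(k),\qquad
E=\frac{L(-1,\chi)}{2}+\sum_{n\geq 1}\Big(\sum_{d\mid n}\chi(d)\cdot d\Big)\cdot q^n .
\end{equation}
In each factor of $R[\frac1p]$ the character $\chi$ is even and non-trivial. There,
\eqref{eq_L} gives the usual $L$-value and the usual Eisenstein eigenform
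\cite[Theorem 4.6.2]{DS}. The coefficients of $E$ lie in $R$, and for $N\nmid n$ its
$T_n$-eigenvalue is $\sigma(n)$ modulo $\pi$. Hence $E\in V$.

\subsection{The characteristic polynomial}
Let $s=z^{\log(\ell)/2}$, so that $s^2=\chi(\ell)$ and $\overline{s}=s^{-1}$. Put
$$\theta=s^{-1}\cdot T_\ell-\ell-1,\qquad y=\ell s+s^{-1}-\ell-1 .$$
The endomorphism $\theta$ of $V$ reduces to $\eta$ modulo $\pi$. By \eqref{eq_Hecke} we
have
\begin{equation}\label{eq_eigen}
\theta E=y\cdot E,\qquad a_0\circ\theta=y\cdot a_0 ,
\end{equation}
and by Lemma \ref{lem_ring} (ii) we have
\begin{equation}\label{eq_y}
y\equiv c\pi,\qquad y-\overline{y}\equiv 2c\pi\quad\md{\pi^2} .
\end{equation}
Let $F\in R[Y]$ be the characteristic polynomial of $\theta$ on $V$. It is congruent to
$YP$ modulo $\pi$.

\begin{lem}\label{lem_real}
We have $\overline{F}=F$.
\end{lem}

\begin{proof}
Identify $\overline{\Q}_p$ with $\mathbf{C}$. Let $\iota:R\to\overline{\Q}_p$ be a
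homomorphism of $\Z_p$-algebras, and put $\epsilon=\iota\circ\chi$ and
$\iota'(x)=\iota(\overline{x})$. The space $V_\iota=V\otimes_{R,\iota}\overline{\Q}_p$ is
the sum of those simultaneous generalized eigenspaces in $M_2(\Gamma_1(N),\epsilon)$ whose
$T_n$-eigenvalue is congruent to $\sigma(n)$, modulo the maximal ideal of
$\overline{\Z}_p$, for all $n$ prime to $N$. The same description holds for $V_{\iota'}$,
with $\epsilon^{-1}$ in place of $\epsilon$.

The Atkin--Lehner isomorphism
$w:M_2(\Gamma_1(N),\epsilon)\to M_2(\Gamma_1(N),\epsilon^{-1})$ satisfies
$$T_n\circ w=\epsilon(n)^{-1}\cdot w\circ T_n\qquad(N\nmid n)$$
\cite[\S 5.5]{DS}. Since $\epsilon(n)$ is congruent to $1$, it maps $V_\iota$ onto
$V_{\iota'}$. Since $\iota'(s)^{-1}\epsilon(\ell)^{-1}=\iota(s)^{-1}$, it intertwines the
actions of $\theta$ on these two spaces. So $\iota(F)=\iota'(F)=\iota(\overline{F})$. The
maps $\iota$ separate the elements of $R$, which proves the lemma.
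\end{proof}

\begin{prop}\label{prop_factor}
We have $F=(Y-y)(Y-\overline{y})\cdot G$, where $G\in R[Y]$ satisfies
$$G\equiv b_1+b_2Y+b_3Y^2+\cdots\md{\pi^2} .$$
\end{prop}

\begin{proof}
By Cayley--Hamilton and \eqref{eq_eigen}, $F(y)\cdot E=0$. As $a_1(E)=1$, we get $F(y)=0$,
and then $F(\overline{y})=0$ by Lemma \ref{lem_real}. By \eqref{eq_y}, $y-\overline{y}$ is
a unit times $\pi$, hence not a zero divisor. This gives the factorization. Both $F$ and
the monic polynomial $(Y-y)(Y-\overline{y})$ are fixed by the involution, so
$\overline{G}=G$.

Modulo $\pi$ the factorization reads $YP\equiv Y^2G$. Therefore the coefficients of
$G-(b_1+b_2Y+\cdots)$ lie in $\pi R$. They are fixed by the involution, so they lie in
$\pi^2R$ by Lemma \ref{lem_ring} (i).
\end{proof}

\subsection{The constant coefficient of $E$}

\begin{thm}\label{thm_key}
Let $i\in\{1,2\}$, and suppose that $n(r,p)\geq i$. Then
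$$L(-1,\chi)\equiv 4\cdot a_0(f_i)\cdot\pi^i\md{\pi^{i+1}} .$$
\end{thm}

\begin{proof}
Lift the class of $v$ in $M/p^rM$ to $\tilde v\in V$. After scaling by an element of
$1+\pi R$, we may assume $a_0(\tilde v)=1$. By Lemma \ref{lem_cyclic} and Nakayama's
lemma, $\tilde v,\theta\tilde v,\dots,\theta^{g_p}\tilde v$ is a basis of $V$. So
$h\mapsto h(\theta)\tilde v$ identifies $R[Y]/(F)$ with $V$.

Write $E=h(\theta)\tilde v$ with $\deg h<\deg F$. By \eqref{eq_eigen}, $F$ divides
$(Y-y)h$. For reasons of degree, $(Y-y)h=uF$ with $u\in R$. Thus
\begin{equation}\label{eq_E}
E=u\cdot(\theta-\overline{y})\,G(\theta)\,\tilde v .
\end{equation}
Modulo $\pi$ the right-hand side is $u\cdot P(\eta)v=uu_0^{-1}\cdot f_0$. Comparing the
coefficients of $q$ gives $u\equiv u_0$ modulo $\pi$. Now apply $a_0$ to \eqref{eq_E} and
use \eqref{eq_eigen}:
$$L(-1,\chi)=2u\cdot(y-\overline{y})\cdot G(y) .$$
By \eqref{eq_y} and Proposition \ref{prop_factor},
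$$2u\cdot(y-\overline{y})\equiv 4u_0c\cdot\pi,\qquad
G(y)\equiv b_1+b_2c\cdot\pi\quad\md{\pi^2} .$$
Hence $L(-1,\chi)\equiv 4u_0cb_1\cdot\pi$ modulo $\pi^2$. If $n(r,p)\geq 2$, then
$b_1\in p^r\Z_p\subset\pi^2R$, and $L(-1,\chi)\equiv 4u_0c^2b_2\cdot\pi^2$ modulo $\pi^3$.
In both cases Proposition \ref{prop_higher} gives the result.
\end{proof}

\begin{rem}
To treat $i=3$ one would need $G(0)$ modulo $\pi^3$, and the symmetry does not provide it.
This agrees with the counterexamples to a criterion in terms of $S_3$ given in
\cite[\S 1]{Lec}, and with the discussion of higher rank in \cite{LMP}.
\end{rem}

\section{Computation of $a_0(f_1)$ and $a_0(f_2)$}\label{section_computation}

It remains to expand $L(-1,\chi)$ in powers of $\pi$. Since $p^r\in\pi^2R$, the product of
$\pi$ or $\pi^2$ with an element of $\Z/p^r\Z$ is well defined modulo $\pi^3$.

\subsection{The case $p\geq 5$}

\begin{proof}[Proof of Theorem \ref{thm_refined}]
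We begin with a classical identity. Let $A=\sum k\chi(k)$ and $B=\sum k^2\chi(k)$, where
$k$ runs from $1$ to $\frac{N-1}{2}$. Over this range $\sum\chi(k)=0$. The pairs
$\{k,N-k\}$ partition $\{1,\dots,N-1\}$, and so do the pairs $\{2k,N-2k\}$. As $\chi$ is
even, these two partitions give
$$-2N\cdot L(-1,\chi)=2B-2NA=\chi(2)\cdot(8B-4NA) .$$
Eliminating $B$, we find $(4-\chi(2)^{-1})\cdot L(-1,\chi)=2A$. The sum
$\sum k=\frac{N^2-1}{8}$ is divisible by $p^r$, so Lemma \ref{lem_ring} (ii) and (iii)
yield
$$(4-\chi(2)^{-1})\cdot L(-1,\chi)\equiv 2S_1\cdot\pi+S_2\cdot\pi^2\md{\pi^3} .$$
The first factor is $3$ modulo $\pi$. Theorem \ref{thm_key} with $i=1$ therefore gives
$12\cdot a_0(f_1)=2S_1$ in $\Z/p^r\Z$, and (i) follows from Proposition
\ref{prop_higher}. If $n(r,p)\geq 2$, then $S_1=0$ in $\Z/p^r\Z$, and Theorem
\ref{thm_key} with $i=2$ gives $12\cdot a_0(f_2)=S_2$. Proposition \ref{prop_higher} now
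gives (ii).
\end{proof}

This also completes the proof of Theorems \ref{thm_Merel} and \ref{thm_Lec}.

\begin{rem}
Take $N=31$, $p=5$, $\log(3)=1$ and $\ell=2$. Then $\log(2)=4$ and $c=2$. The
characteristic polynomial of $T_2$ on cusp forms is $x^2-x-1$, so $P=Y^2+5Y+5$ and
$u_0=a_0(f_0)/b_0=\frac14$. Proposition \ref{prop_higher} gives $a_0(f_1)=0$ and
$a_0(f_2)=1$. Direct summation gives $S_1=0$ and $S_2=2$ in $\F_5$, as Theorem
\ref{thm_refined} requires.
\end{rem}

\subsection{The case $p=3$}
Here $3^{t+1}$ exactly divides $N-1$. Put $Q_i=\sum_{k=1}^{N-1}k^2\cdot\log(k)^i$.

\begin{thm}\label{thm_3}
Let $p=3$. The following statements hold in $\Z/3^r\Z$.
\begin{enumerate}
\item One has $a_0(f_1)=-\frac18\cdot Q_1$, and $n(r,3)\geq 2$ exactly when $Q_1=0$.
\item If $n(r,3)\geq 2$, then $a_0(f_2)=-\frac1{16}\cdot\big(Q_2+\frac{N-1}{72}\big)$, and
$n(r,3)\geq 3$ exactly when $Q_2+\frac{N-1}{72}=0$.
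\end{enumerate}
\end{thm}

\begin{proof}
The integer $m=\sum_{k=1}^{N-1}k^2=\frac{(N-1)N(2N-1)}{6}$ is divisible by $3^r$, and
$\frac{m}{24}\equiv\frac{N-1}{144}$ modulo $3^r$. By \eqref{eq_L} and Lemma
\ref{lem_ring} (ii) and (iii),
$$-2N\cdot L(-1,\chi)\equiv
Q_1\cdot\pi+\frac12\Big(Q_2+\frac{N-1}{72}\Big)\cdot\pi^2\md{\pi^3} .$$
Since $N\equiv 1$ modulo $\pi$, we conclude as for $p\geq 5$, using Theorem \ref{thm_key}
and Proposition \ref{prop_higher}.
\end{proof}

\begin{rem}
The term $\frac{N-1}{72}$ vanishes modulo $3^r$ precisely when $r\leq t-1$, and we then
recover the criterion of \cite[\S 6.4]{Lec}. Lecouturier observes there that this
criterion fails for $N=1279$, where $t=1$ and $Q_1\equiv Q_2\equiv 0$ modulo $3$, but
$g_3=2$. Theorem \ref{thm_3} gives $g_3=2$ in this example.
\end{rem}

\end{document}
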